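# Deciding equations between structural definitions on syntax with binding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Operations defined by recursion on syntax, such as substitution, program translations and partial derivatives, come with commutation lemmas. We show that such lemmas can be decided from the recursive definitions alone, uniformly in the syntax. The result covers arbitrary composites of operations that pass their parameters unchanged to recursive calls, provided no metavariable is fed back into a traversal of itself. The operations may create, copy, permute and erase binders. If they keep binders in place, the syntax may also be quotiented by associativity, commutativity and multilinearity equations, and it is decidable whether the operations respect the quotient. This covers the differential λ-calculus with its equations. In both cases, a finite and complete set of test instances is computable. With one bilinear constructor, lifting either restriction on parameters makes the problem undecidable.

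## 1. Introduction

**Motivation.** Hirschowitz and Lafont [11] describe recursive operations on syntax by structural laws, and distinguish two kinds of equations. A *benign* equation involves the operations and has to be proved, like the substitution lemma. A *severe* equation is imposed on the constructors and has to be respected by the operations, like commutativity of sums in the differential λ-calculus [8].

Their framework proves a benign equation once the user has supplied a recursive law that both sides satisfy. It leaves compatibility with severe equations open. Behind both matters lies one question: can an algorithm tell, from the definitions alone, which equations hold?

**Contributions.** We call a law *static* if its recursive calls reuse the parameters unchanged. We call an equation *stratified* if no metavariable is inserted, directly or indirectly, during a traversal of itself. We prove the following.

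1. On any syntax with binding, stratified equations between composites of static laws are decidable up to α-equivalence (Theorem 2.8).
2. The same holds modulo a large class of severe equations, for laws that keep binders in place. Compatibility with these severe equations is decidable too (Corollary 4.3).
3. In both cases, one can compute finitely many instances whose truth implies the equation.
4. In the presence of a bilinear constructor, dropping either "static" or "stratified" gives an undecidable problem (Theorem 5.1).

The proof interprets syntax in a field equipped with free operators. We prove a basis theorem for such fields and make it effective. We then use it to eliminate the metavariables of an equation one at a time. Binders are handled by a second invariant, which follows one bound occurrence through the computation.

We do not settle the case of accumulating parameters on syntax without severe equations. With nested recursive calls, that case contains the equivalence problem for macro tree transducers, which remains open [13].

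**Plan.** We define static laws and state the main theorem in §2. We study operator fields in §3, prove the main theorem in §4, and prove undecidability in §5. We conclude in §6. The basis theorem is proved in Appendix A.

**Related work.** Schäfer, Smolka and Tebbi [17] decide the equational theory of de Bruijn substitution. Their algorithm concerns one fixed operation, whereas our input includes the definitions of the operations. Their language has metavariables for parallel substitutions, which ours lacks. Generic traversals [2, 19] provide reusable proof principles, with hypotheses to be checked for each operation.

Without binders, parameters or severe equations, static laws are top-down tree transducers. Their equivalence was decided by Ésik [9], and our Lemma 2.5 adapts the product construction of Rounds [16]. Hilbert's basis theorem was used for word equations by Albert and Lawrence [1]. It was then used for tree-to-string transducers [18], polynomial automata [4] and unordered forests [5]; see [6]. Multiplicity equivalence on words is due to Harju and Karhumäki [10].

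The closure argument in Theorem 3.3 comes from this "Hilbert method". The choice of a finite closed family in Appendix A follows Hrushovski's predimension technique [12]. The product in Theorem 5.1 adapts an idea of Boiret, Piórkowski and Schmude [5]. That compatibility can be checked on the axioms is familiar from [7].

**Notation and prerequisites.** A bar, as in $\bar a$, denotes a finite list. We use ultrapowers, compactness and completeness for first-order logic, and Gröbner bases over a field. We also use Chevalley's extension theorem [3, Theorem 5.21]: a homomorphism from a subring of a field $L$ to an algebraically closed field extends to a valuation ring of $L$.

## 2. Static structural laws

### 2.1. On a simple example

Consider the pure λ-calculus, with capture-avoiding substitution $x[y/a]$ and Plotkin's call-by-name translation [15]:

$$a^\dagger=a,\qquad (\lambda a.x)^\dagger=\lambda k.\,k\,(\lambda a.x^\dagger),\qquad (x\,x')^\dagger=\lambda k.\,x^\dagger(\lambda m.\,m\,x'^\dagger\,k).$$

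Two typical benign equations are

$$(X[Y/a])^\dagger=X^\dagger[Y^\dagger/a], \tag{1}$$

$$X[Y/a][Z/b]=X[Z/b]\bigl[Y[Z/b]/a\bigr]\qquad(a\ne b,\ a\text{ not free in }Z). \tag{2}$$

Substitution hands its parameter unchanged to its recursive calls, so it is static. In (2), traversing $X$ may insert $Y$ or $Z$, and traversing $Y$ may insert $Z$. Traversing $Z$ inserts nothing, because $a$ is not free in it. The equation is thus stratified by the order $X<Y<Z$. By contrast, $X[X/a]$ inserts $X$ while traversing $X$.

### 2.2. The abstract case

**Definition 2.1.** A *signature* has finitely many term sorts, name sorts and constructors. Each name sort has countably infinitely many names. A constructor

$$c(\bar a;\ \bar b_1.x_1,\dots,\bar b_m.x_m)$$

takes names $\bar a$ and terms $x_i$, and binds the list $\bar b_i$ in $x_i$. Terms are taken up to α-equivalence. We assume every term sort is inhabited.

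Variables are given by a constructor $\mathsf{var}(a)$. The *de Bruijn tree* of a term is the first-order tree obtained by dropping the lists $\bar b_i$ and replacing bound occurrences with indices. An *atom* is a name or an index.

**Definition 2.2.** A system of *static laws* specifies finitely many operations $q(x;\bar n;\bar y)$, with main argument $x$, name parameters $\bar n$ and term parameters $\bar y$. It has a well-sorted clause

$$q\bigl(c(\bar a;\bar b_1.x_1,\dots,\bar b_m.x_m);\bar n;\bar y\bigr)=\rho$$

for each $q$, each constructor $c$ of its main sort, and each table of equalities between $\bar a$ and $\bar n$. The body $\rho$ is built from constructors, and may bind fresh *local* names. Its name arguments are local or among $\bar a,\bar n$. Its leaves have one of the forms

$$y_j,\qquad x_i[\bar d/\bar b_i],\qquad q'(x_i[\bar d/\bar b_i];\bar n';\bar y').$$

Here $\bar d$ lists local names in scope, possibly with repetitions, and $\bar n',\bar y'$ are drawn from $\bar n,\bar y$.

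The laws are *scope-respecting* if every body satisfies three conditions:

- no local name is used as a name argument;
- the names $\bar a$ occur under no binder;
- each list $\bar d$ consists of all the names bound above its leaf, in order.

The clauses define the operations by recursion on size. Substitution, the named substitution of the λμ-calculus and partial differentiation are scope-respecting. The translation $(-)^\dagger$ is static but not scope-respecting.

**Lemma 2.3.** Let $\theta$ be a sort-preserving map on names with $\theta^{-1}(n)=\{n\}$ for all $n$ in $\bar n$. Then $q(t;\bar n;\bar y)\theta=q(t\theta;\bar n;\bar y\theta)$.

*Proof.* By induction on the size of $t$, since both sides select the same clause. ∎

### 2.3. Severe equations

**Definition 2.4.** A *linear presentation* declares each term sort to be plain, additive or sequential, and imposes the following axioms.

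- An additive sort has constructors $0,+$ forming a commutative monoid. It may also have one constructor $\mathsf D(x,y)$, with $x$ of that sort and $y$ of an additive sort. This constructor is linear in both arguments and satisfies $\mathsf D(\mathsf D(x,y),z)=\mathsf D(\mathsf D(x,z),y)$.
- A sequential sort has constructors $\varepsilon,\cdot$ forming a monoid.
- Every other constructor $c$ is called *ordinary*. It is linear in a specified set of term arguments. It is also invariant under a specified group $G_c$ of permutations of its term arguments, which preserve sorts, sorts of bound names, and linearity.

Being *linear* in an argument means preserving $0$ and $+$ in it. This is allowed only if the argument and the result have additive sorts. Only ordinary constructors take or bind names.

We write $\equiv$ for the congruence that the axioms generate on de Bruijn trees, and hence on terms. The presentation is *trivial* if all sorts are plain and all groups are trivial. In that case, $\equiv$ is α-equivalence.

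### 2.4. Stratified equations

An *expression* is built from metavariables, constructors and operations. Each metavariable has a sort and a finite set of names that it *avoids*. Its *instances* are the terms of that sort in which these names are not free.

Binders in an expression do not capture instances. Nor do they bind names in the parameters of an operation that lies in their scope. An equation $e\equiv e'$ is *valid* if it holds for all instances. Since operations are equivariant, quantification over names reduces to finitely many equations, one for each equality pattern.

Fix an equation. Let $N$ be the finite set of its name parameters and avoided names. All other names, including bound ones, are *anonymous*. A *profile* for a constructor says, for each name argument, which element of $N$ it is, or that it is anonymous.

A *layer* is an operation with given name parameters and parameter expressions. For a list $\kappa$ of layers, possibly empty, $\kappa[e]$ denotes their successive application to $e$. A *stack* is an expression $\kappa[Y]$, where $Y$ is a metavariable.

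An expression is *normal* if it is built by constructors from stacks, called its *top stacks*. Every expression has a computable normal form with the same values. Indeed, by induction it suffices to apply an operation to a normal expression, which is done by unfolding clauses until stacks are reached. We assume both sides of the equation are normal.

**Lemma 2.5.** For each $\kappa$, constructor $c$ and profile, one can compute a *composite clause*

$$\kappa[c(\bar a;\bar b_1.x_1,\dots,\bar b_m.x_m)]=\rho.$$

Here $\rho$ is built from constructors, its name arguments are local or in $\bar a$ or $N$, and its leaves are

- *calls* $\kappa'[x_i[\bar d/\bar b_i]]$, with $\bar d$ local, and
- *side expressions* $\kappa'[p]$, with $p$ a term parameter of $\kappa$.

Each $\kappa'$ is no longer than $\kappa$ and uses only parameters of $\kappa$.

*Proof.* We use induction on the length of $\kappa$, the empty case being clear. To add a layer, unfold its clauses along the finite constructor part of the body $\rho$ already obtained. The profile determines which clauses apply.

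The unfolding may insert parameters of the new layer. On reaching a leaf of $\rho$, it adds at most one layer to it. It may also rename local names. By Lemma 2.3, such a renaming only changes the lists $\bar d$ in calls, and it does not affect side expressions. ∎

Given a stack $\kappa[Y]$, close $\{\kappa\}$ under the calls of composite clauses, using only profiles that mention no name avoided by $Y$. This gives a finite set of *reachable* lists. The side expressions in those clauses are the *side expressions of* $\kappa[Y]$. The top stacks of their normal forms are its *children*.

**Definition 2.6.** A *chain* is a sequence of stacks that starts with a top stack of the equation, each further stack being a child of the previous one. The equation is *stratified* if its metavariables can be linearly ordered so that they strictly increase along every chain.

This condition is decidable, since chains need only be explored to a bounded length. Equations (1) and (2) satisfy it.

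**Lemma 2.7.** In a stratified equation, let $\kappa[Y]$ lie on a chain. Its value depends only on the instances of $Y$ and of later metavariables. The values of its side expressions depend only on the instances of later metavariables.

*Proof.* The value of $\kappa[Y]$ is determined by the instance of $Y$ and the values of its side expressions. The latter are determined by the values of its children. We conclude by descending induction on $Y$. ∎

**Theorem 2.8.** Consider a signature, a linear presentation and a system of static laws. Assume that

1. the presentation is trivial, or
2. the laws are scope-respecting.

Then validity of stratified equations is decidable, uniformly in all these data. Moreover, from a stratified equation one can compute a finite set of instances that all hold if and only if the equation is valid.

## 3. Operator fields

### 3.1. A basis theorem

Fix an integer $r\ge2$.

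**Definition 3.1.** An *operator field* is a field $M$ of characteristic zero, equipped with an algebraically closed subfield $k$, a $k$-linear map $B\colon M^r\to M$ and a map $\Box\colon M^r\to M$. We require the following *independence* property. If $u_1,\dots,u_m\in M^r$ are linearly independent over $k$, and $z_1,\dots,z_l\in M^r$ are distinct, then

$$Bu_1,\dots,Bu_m,\ \Box z_1,\dots,\Box z_l$$

are algebraically independent over $k$.

With a predicate for $k$, operator fields have a recursive first-order axiomatisation. Independence takes one axiom for each $m$, $l$ and degree of a putative algebraic relation.

We fix one example, $\mathbb A=\overline{\mathbb Q}(\Xi_1\sqcup\Xi_2)$, where $\Xi_1$ and $\Xi_2$ are countably infinite sets of indeterminates. For $B$, take any linear injection of $\mathbb A^r$ into the linear span of $\Xi_1$. For $\Box$, take any injection of $\mathbb A^r$ into $\Xi_2$.

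An *operator term* is built from variables and rational constants using $+,-,\times,B,\Box$. For $1\le\alpha\le r$, we write $B_\alpha(x)$ for the image under $B$ of the vector with $x$ in coordinate $\alpha$ and $0$ elsewhere. We put $\Box_\alpha(x)=\Box(\alpha,x,0,\dots,0)$.

**Theorem 3.2.** Let $M$ be an operator field, and let $S$ be a set of operator terms in $n$ variables with constants from $M$. Then some finite subset of $S$ has the same common zeros in $M^n$ as $S$.

*Proof.* See Appendix A. ∎

### 3.2. Test sets

An *operator automaton* consists of

- a finite many-sorted first-order signature, with a distinguished sort $s_0$;
- a tuple $p$ of parameter variables;
- for each symbol $\omega$ of arity $m$, a $D$-tuple of operator terms $\Phi_\omega(p,v_1,\dots,v_m)$, where each $v_i$ is a $D$-tuple of variables;
- an output term $f(p,v)$.

Evaluating a tree $t$ bottom-up gives a tuple $\mathrm{val}_t(p)$. For $t$ of sort $s_0$, put $f_t(p)=f(p,\mathrm{val}_t(p))$.

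**Theorem 3.3.** From an operator automaton one can compute a finite set $T$ of trees of sort $s_0$ with the following property. In every operator field and for every value of $p$, if $f_t(p)=0$ for all $t\in T$, then $f_t(p)=0$ for all $t$ of sort $s_0$.

*Proof.* A *scheme* $I$ assigns to each sort $s$ a finite list of operator terms $g_s(v,w)$, where $w$ is a further tuple of variables. Let $\mathrm{Inv}_I(p)$ be the first-order formula saying that, for some $w$,

- the sets $Z_s=\{v\mid g_s(v,w)=0\}$ are closed under all the maps $\Phi_\omega(p,-)$, and
- $f(p,-)$ vanishes on $Z_{s_0}$.

By induction on trees, $\mathrm{Inv}_I(p)$ implies $f_t(p)=0$ for all $t$.

The algorithm enumerates the consequences of the axioms of operator fields until it finds one of the form

$$\forall p\ \Bigl(\bigwedge_{t\in T}f_t(p)=0\ \to\ \mathrm{Inv}_{I_1}(p)\vee\dots\vee\mathrm{Inv}_{I_m}(p)\Bigr).$$

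It then returns $T$, which has the required property.

Suppose the search never stops. By completeness and compactness, there are an operator field $M$ and a value of $p$ for which every $f_t(p)$ vanishes and every $\mathrm{Inv}_I(p)$ fails.

Let $R_s$ be the set of values of trees of sort $s$. Let $Z_s$ be the common zero set of all operator terms with constants from $M$ that vanish on $R_s$. Then $f(p,-)$ vanishes on $Z_{s_0}$.

The sets $Z_s$ are also closed under each $\Phi_\omega(p,-)$. Indeed, let $g$ vanish on the set $R_s$ of the result sort. Then $g\circ\Phi_\omega$ vanishes when each argument ranges over its set $R_{s_i}$. We may enlarge these ranges to $Z_{s_i}$ one at a time, treating the other arguments as constants.

By Theorem 3.2, each $Z_s$ is defined by finitely many terms. Replacing their constants with variables $w$ gives a scheme $I$ for which $\mathrm{Inv}_I(p)$ holds, a contradiction. ∎

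### 3.3. Application: linear presentations

We interpret de Bruijn trees in $\mathbb A$, allowing dangling indices. Take $r$ large enough that all the subscripts below can be distinct numbers at most $r$. Fix a computable injective coding $[\![a]\!]\in\mathbb Z$ of the atoms of each sort, in which the anonymous names receive the codes $0,1,2,\dots$.

Interpret $0$ and $+$ by themselves, and put

$$[\![\mathsf D(x,y)]\!]=[\![x]\!]\cdot B_{\mathsf D}([\![y]\!]).$$

For an ordinary $c$, number its name and term arguments together, with $G_c$ fixing the name arguments. Put

$$[\![c(x_1,\dots,x_m)]\!]=B_c\Bigl(\sum_{\pi\in G_c}\ \prod_{i=1}^m C_{c,i}([\![x_{\pi(i)}]\!])\Bigr), \tag{3}$$

where $C_{c,i}$ is $B_{c,i}$ if argument $i$ is linear, and $\Box_{c,i}$ otherwise.

A tree of sequential sort carries a second component. Fix $\zeta=\Box_*(0)$. An ordinary constructor yields the pair formed by (3) and $\zeta$. The unit is $(0,1)$, and the product is $(v,w)\cdot(v',w')=(v+wv',ww')$. The notation $[\![-]\!]$ refers to the first component. Thus every constructor is interpreted by operator terms.

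**Lemma 3.4.** Trees $t,t'$ of the same sort satisfy $t\equiv t'$ if and only if $[\![t]\!]=[\![t']\!]$. This relation is decidable.

*Proof.* The interpretation satisfies the axioms, which gives one direction.

We define simple and reduced trees by mutual induction. A *simple* tree has the form $\mathsf D(\dots\mathsf D(h,u_1)\dots,u_l)$ with $l\ge0$. Its *head* $h$ is an ordinary constructor applied to atoms and reduced trees. The $u_i$ and the linear arguments of $h$ must be simple. A *reduced* tree is a sum of simple trees, a product of simple trees, or a single simple tree, according to its sort.

Using the axioms, every tree can be effectively brought to reduced form. Let $\sim$ be equality of reduced trees up to permuting, at any depth, the summands, the $u_i$, and the arguments of $c$ by $G_c$. This relation is decidable and is contained in $\equiv$. It remains to show that distinct $\sim$-classes have distinct values.

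We prove by induction on nesting depth that the classes of simple trees of each sort have linearly independent values. This implies that reduced trees of the same depth bound are separated. For sums this is immediate. A product $s_1\cdots s_l$ has value $\sum_i\zeta^{i-1}[\![s_i]\!]$. This determines the sequence of values $[\![s_i]\!]$, since they are nonzero linear forms in $\Xi_1$ and $\zeta\in\Xi_2$.

For the inductive step, let $x$ range over the classes of smaller depth, or atoms, that may occur as argument $i$ of $c$. By the induction hypothesis and independence, all the elements $C_{c,i}([\![x]\!])$ are algebraically independent.

The argument of $B_c$ in (3) is therefore a positive multiple of the sum of one $G_c$-orbit of monomials in these elements. Distinct classes of heads give disjoint orbits, so these arguments are linearly independent.

By independence again, the values of the classes of heads, together with the elements $B_{\mathsf D}([\![u]\!])$ for classes of simple $u$ of smaller depth, are algebraically independent. Distinct classes of simple trees give distinct monomials in them. ∎

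## 4. Deciding equations

### 4.1. Eliminating a metavariable

Call a metavariable *active* if some stack over it lies on a chain.

**Proposition 4.1.** Assume that the signature has no binders or that the presentation is trivial. Let $e\equiv e'$ be stratified, with least active metavariable $X$. One can compute a finite set $T$ of instances of $X$ with the following property. For any instances of the other metavariables, if the equation holds for all $X\in T$, then it holds for all instances of $X$.

*Proof.* Fix instances of the other metavariables.Consider the side expressions of the top stacks over $X$, and the top stacks over other metavariables. By Lemma 2.7, their values do not depend on $X$. We call them the *fixed values*. We write $e(t)$ and $e'(t)$ for the two sides when $X$ is instantiated by $t$.

*Step 1: instances without bound occurrences.* Call such instances *flat*. They are the trees of a finite first-order signature. This signature has one symbol for each constructor and each profile allowed for $X$, and it generates anonymous names by zero and successor.

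We define an operator automaton on these trees. Its parameters $p$ stand for the interpretations of the fixed values. At an anonymous name it stores the code. At a term $t$ it stores the interpretation of $\kappa[t]$ for each reachable $\kappa$ of the right sort.

For flat $t$, no call in a composite clause contains a local name. The de Bruijn tree of $\kappa[c(\dots)]$ is therefore obtained by grafting the trees of the calls, the fixed values and the names into a fixed tree. In that tree, local names have fixed indices. So the updates are operator terms, as is the output $[\![e(t)]\!]-[\![e'(t)]\!]$.

Theorem 3.3 and Lemma 3.4 give a finite set $T_1$ of flat instances, independent of the fixed values. If the equation holds on $T_1$, it holds for every flat instance. For a signature without binders, this finishes the proof. From now on, assume that the presentation is trivial.

*Step 2: following one bound occurrence.* Unfold the composite clauses on an instance $t$. Some name positions of the output are *copies* of name occurrences of $t$.

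The shape of the output and the positions of the copies depend only on the constructors and profiles of $t$. If an occurrence $j$ is free, its copies carry its name. If it is bound, each copy is bound by the local name that replaced its binder, in the clause applied at that binder. This is unaffected by how other occurrences are bound.

Number the names bound along any path from the root as $1,2,\dots$. The *level* of a bound occurrence is the number of its binder. Write a position as a sequence $\omega=i_1\cdots i_l$ of argument numbers, taking $r$ at least as large as every arity. Put

$$B_\omega=B_{i_1}\circ\dots\circ B_{i_l}.$$

The elements $B_\omega(1)$ are linearly independent, by induction on the length and independence.

Call an instance *pointed* if it has exactly one bound occurrence $j$. For an output computed from it, define

$$U=\sum_\omega B_\omega(1),\qquad L=\sum_\omega \mathrm{level}(\omega)\,B_\omega(1),$$

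where $\omega$ ranges over the positions of the copies of $j$. The sum $U$ also makes sense for a subterm that contains $j$ but not its binder.

A second operator automaton, without parameters, computes these sums for all reachable $\kappa$. Its sorts record whether a subterm contains $j$, whether it contains the binder of $j$, and the name sort of $j$. Its symbols mark $j$ and its binder. The updates are read off the composite clauses as follows.

- If $j$ is a name argument of the current constructor, each occurrence of it at a position $\pi$ of the body contributes $B_\pi(1)$ to $U$.
- Consider a call at position $\pi$ on the subterm containing $j$, with sums $U'$ and, if defined, $L'$. It contributes $B_\pi(U')$ to $U$.
- If the current constructor binds $j$, this call contributes $\ell\,B_\pi(U')$ to $L$. Here $\ell$ is the level of the local name substituted for the binder of $j$.
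- If the binder of $j$ lies inside that subterm, the call contributes $B_\pi(L'+\delta U')$ to $L$. Here $\delta$ is the number of names bound above $\pi$.

The last rule also computes $L$ for $e(t)$ and for $e'(t)$. Take their difference as the output, and let $T_2$ be given by Theorem 3.3.

Let $T$ consist of $T_1$, $T_2$, and two more instances for each $t\in T_2$. These are obtained by replacing the bound occurrence of $t$ with two different free anonymous names.

*Step 3: correctness.* Suppose that the equation holds on $T$. By Step 1, it holds for all flat instances.

Let $t\in T_2$. On each side, the outputs for its two flat variants differ exactly at the copies of $j$. These copies thus have the same positions in $e(t)$ and $e'(t)$. Since $e(t)=e'(t)$, they also have the same levels. The two sums $L$ therefore agree on $T_2$, and hence on all pointed instances.

Now let $t$ be any instance. Replace its bound occurrences with pairwise distinct fresh names, obtaining a flat instance $t^\circ$. Since $e(t^\circ)=e'(t^\circ)$, the copies of each bound occurrence $j$ of $t$ have the same positions on both sides. Moreover, $e(t)$ and $e'(t)$ agree outside these copies.

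Restoring only $j$ in $t^\circ$ gives a pointed instance, in whose outputs the copies of $j$ have the same levels as for $t$. By equality of the sums $L$ and linear independence, these levels agree on both sides. Hence $e(t)=e'(t)$. ∎

### 4.2. Proof of the main theorem

We first reduce case 2 to a signature without binders. The *erasure* of a signature forgets the binding lists and treats indices as additional anonymous names. Laws and equations are erased likewise.

**Lemma 4.2.** For scope-respecting laws, an equation is valid if and only if its erasure is valid.

*Proof.* The three conditions of Definition 2.2 ensure that clauses never change an index. By induction, the erased operations thus compute the de Bruijn trees of the original ones. So validity of the erasure implies validity.

Conversely, take an instance of the erasure, and replace its indices injectively with fresh names. The result is an instance by terms, so it holds. Now rename the fresh names back. This preserves $\equiv$, and it commutes with the erased operations by Lemma 2.3. ∎

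*Proof of Theorem 2.8.* Erasure does not change the calls and side expressions of composite clauses, so it preserves stratification. By Lemma 4.2, we may assume the hypothesis of Proposition 4.1.

We use induction on the number of active metavariables. If there is none, both sides are terms and Lemma 3.4 applies.

Otherwise, let $X$ be the least one, and compute $T$ by Proposition 4.1. For $t\in T$, form an equation $E_t$ as follows. Replace each top stack $\kappa[X]$ with the unfolding of $\kappa[t]$, and normalise the side expressions.

Each top stack of $E_t$ is an old top stack over another metavariable, or a child of a top stack over $X$. So $E_t$ is stratified and has fewer active metavariables. By Lemma 2.7, it is equivalent to the original equation with $X$ instantiated by $t$.

The original equation is therefore valid if and only if all the $E_t$ are. The recursion also produces the finite set of instances, inactive metavariables being instantiated arbitrarily. In case 2, we finally replace indices in these instances with fresh names, as in Lemma 4.2. ∎

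### 4.3. Application: compatibility with severe equations

A system of laws is *compatible* with a presentation if $t\equiv t'$ implies $q(t;\bar n;\bar y)\equiv q(t';\bar n;\bar y)$ for all its operations and all parameters. Equivalent term parameters always give equivalent results, so compatible operations descend to the quotient.

**Corollary 4.3.** Compatibility of scope-respecting static laws with a linear presentation is decidable.

*Proof.* We work in the erasure. Consider the pairs $t\equiv t'$ on which all operations agree up to $\equiv$, for all parameters. By the form of the clauses, these pairs form a congruence. It thus suffices to check

$$q(l;\bar n;\bar Y)\equiv q(l';\bar n;\bar Y)$$

for each operation $q$, each axiom $l=l'$ and each equality pattern of the names involved, where $\bar Y$ are new metavariables. These conditions are also necessary for compatibility on terms, by the renaming argument of Lemma 4.2.

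There are finitely many such equations. They are stratified, by placing $\bar Y$ last, so Theorem 2.8 applies. ∎

### 4.4. Application: differential λ-calculus

The differential λ-calculus has a linear presentation with one additive sort. Abstraction is linear, application is linear in its first argument only, and $\mathsf D(x,y)$ is the linear application $\mathrm Dx\cdot y$. Its reduced terms are the multiterms of [11], taken modulo the two severe equations given there.

The partial derivative $\partial x=\partial_n(x;y)$ is given by

$$\begin{aligned}
\partial\,\mathsf{var}(a)&=y\ \text{ if }a=n,\quad 0\ \text{ otherwise},&\qquad \partial(\lambda a.x)&=\lambda a.\partial x,\\
\partial(x\,x')&=(\partial x)\,x'+\mathsf D(x,\partial x')\,x',&\partial0&=0,\\
\partial\,\mathsf D(x,x')&=\mathsf D(\partial x,x')+\mathsf D(x,\partial x'),&\partial(x+x')&=\partial x+\partial x'.
\end{aligned}$$

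These laws are static and scope-respecting, as are those of substitution. Corollary 4.3 thus decides their compatibility with the severe equations, a step that [11] leaves to be done by hand.

Theorem 2.8 decides all stratified equations between these operations, modulo the severe equations. An example is the commutation of derivatives:

$$\partial_b(\partial_a(X;Y);Z)\equiv\partial_a(\partial_b(X;Z);Y)+\partial_a(X;\partial_b(Y;Z)),$$

where $a\ne b$ and $Z$ avoids $a$. It is stratified by $X<Y<Z$.

## 5. Undecidable extensions

Call a law *accumulating* if the term parameters of its recursive calls may be constructor terms over the old parameters. Such calls are allowed by the simple structural laws of [11].

**Theorem 5.1.** Consider signatures without names, with plain sorts and one additive sort carrying a constant $u$ and a bilinear constructor $m$. The following problems are undecidable:

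1. validity of equations between composites of static laws, without the stratification condition;
2. validity of equations $q(X;0,0)\equiv q'(X;0,0)$, for accumulating laws.

*Proof.* It is undecidable whether a two-counter machine, started with empty counters, can reach its final state with empty counters [14]. We may assume that every control state is reachable in the control graph.

Take one plain sort for each control state, one constant of the initial sort, and one unary constructor for each instruction. A term of the final sort is then a control path $i_1\cdots i_l$, with its last instruction at the root.

Execute this path over $\mathbb Z$, treating each zero test as a reset to zero. If $i_j$ is a decrement, let $g_j$ be the value of its counter just before it. Otherwise, let $g_j=1$. Let $v$ be the number of increments minus the number of decrements, and put

$$W=\prod_{j=1}^l g_j\,(v-j).$$

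If every $g_j$ is nonzero, the counters stay nonnegative. In that case, $v$ is the sum of the final counter values and of all amounts erased by resets, so $0\le v\le l$. Hence $W\ne0$ exactly when every $g_j$ is nonzero and $v=0$. This means that the path is a genuine run ending with empty counters.

For $\alpha,\beta\in\mathbb N$ and a simple term $s$, let the pair $(\alpha s,\beta s)$ represent the integer $\alpha-\beta$. Static laws without parameters compute pairs, with $s=u$, for the counters, the length and $v$. Write $v^\pm$ for the last two operations. The product of $(x^+,x^-)$ and $(z^+,z^-)$ is represented by

$$\bigl(m(x^+,z^+)+m(x^-,z^-),\ \ m(x^+,z^-)+m(x^-,z^+)\bigr).$$

We thus obtain static operations $w^\pm(x;y^+,y^-)$ representing $\prod_j g_j(y-j)$, where $y$ is the integer represented by $(y^+,y^-)$. Their two results are multiples of the same simple term. By Lemma 3.4, the equation

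$$w^+(X;v^+X,v^-X)\equiv w^-(X;v^+X,v^-X)$$

is valid if and only if $W=0$ on all paths. This proves the first claim.

For the second, let $y$ accumulate the contribution to $v$ of the instructions above the current node, starting from $0$. At a node $i_j(x)$, add the contribution of $i_j$ to $y$ and pass the result to the recursive calls. That result plus $v(x)$ is the total $v$, so the factor $g_j(v-j)$ is available at the node. The two operations again represent $W$. ∎

## 6. Conclusion and perspectives

For static laws and stratified equations, benign equations can be decided without guidance from the user, and finite testing is complete. For scope-respecting laws, this remains true modulo linear presentations, and compatibility with the presentation is decidable as well. Theorem 5.1 shows that neither restriction on parameters can be dropped in general.

Our algorithm searches for first-order proofs, and we give no complexity bound. We do not know whether the two cases of Theorem 2.8 can be merged, allowing new binders together with sums. It would also be useful to add metavariables for parallel substitutions, and contexts that capture their parameter. Finally, the proof of Theorem 5.1 needs bilinearity, so it says nothing about macro tree transducers on free syntax.

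## Appendix A. Proof of Theorem 3.2

Suppose that no finite subset of $S$ suffices. Choose $f_1,f_2,\dots\in S$ and points $x^{(j)}\in M^n$ such that

$$f_i(x^{(j)})=0\quad(i<j),\qquad f_j(x^{(j)})\ne0.$$

Let $M^*$ be a nonprincipal ultrapower of $M$ over $\mathbb N$, with distinguished subfield $k^*$. Let $x$ be the class of the sequence $(x^{(j)})$. Then $M^*$ is an operator field containing $M$, and $f_i(x)=0$ for all $i$.

We will construct a subring of $M^*$ that contains $M$ and $x$ and is closed under $B$ and $\Box$. For some $j$, we will also construct a homomorphism from this subring to $M$ that commutes with $B$ and $\Box$, fixes $M$, and maps $x$ to $x^{(j)}$. This gives $f_j(x^{(j)})=0$, a contradiction.

By Łoś's theorem, $M$ and $k^*$ are linearly disjoint over $k$. Let $Mk^*$ be the ring they generate, and let $K$ be its fraction field.

A *family* $(u;z)$ is a pair of finite lists in $(M^*)^r$. Its *outputs* are the elements $Bu_i$ and $\Box z_i$. It is *new* if the $u_i$ are linearly independent over $k^*$ modulo $k^*M^r$, and the $z_i$ are distinct and outside $M^r$.

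### A.1. New outputs

**Lemma A.1.** The outputs of a new family are algebraically independent over $K$.

*Proof.* It suffices to prove independence over $k^*(m)$ for each finite tuple $m$ in $M$.

Call a family in $M^r$ *free* if its first list is $k$-linearly independent and its second has no repetitions. Choose a free family $(u^0;z^0)$, with outputs $o$, that minimises the transcendence degree of $m$ over $k(o)$. Let $m'\subseteq m$ be a transcendence basis of $k(o,m)$ over $k(o)$.

By minimality, $m'$ remains algebraically independent over the field generated by $k$ and all values of $B$ and $\Box$ on $M^r$. So, for every free family, $m'$ and its outputs are jointly algebraically independent over $k$. This is a set of first-order statements about $m'$, and it therefore holds in $M^*$ over $k^*$.

Apply it to $(u^0,u;z^0,z)$, where $(u;z)$ is the given new family. The outputs of $(u;z)$ are algebraically independent over $k^*(m',o)$. Since $m$ is algebraic over this field, the result follows. ∎

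### A.2. A finite closed family

Let $R$ be the set of values at $x$ of operator terms with constants from $M\cup k^*$.

**Lemma A.2.** There is a new family $(u;z)$ in $R^r$, with outputs $y$, such that:

1. all coordinates of $u$ and $z$ lie in $Mk^*[x,y]$;
2. if $(u,u';z,z')$ is a new family in $R^r$, then the outputs of $(u';z')$ are algebraically independent over $K(x,y)$.

*Proof.* Choose a new family in $R^r$ that minimises the transcendence degree of $x$ over the field generated by $K$ and its outputs.

Express its coordinates by operator terms, and list the values of all arguments of $B$ and $\Box$ in these terms. Enlarge the family to a maximal new family $(u;z)$, adding only listed arguments of $B$ to $u$ and listed arguments of $\Box$ to $z$. Minimality of the transcendence degree is preserved.

Each listed argument of $B$ lies in $k^*M^r+\sum_ik^*u_i$. Each listed argument of $\Box$ lies in $M^r$ or among the $z_i$. The corresponding outputs thus lie in $Mk^*[y]$, which gives (1).

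For (2), the additional outputs $y'$ are algebraically independent over $K(y)$ by Lemma A.1. By minimality, $x$ has the same transcendence degree over $K(y,y')$ as over $K(y)$. Additivity of transcendence degree shows that $y'$ is algebraically independent over $K(x,y)$. ∎

### A.3. Choosing the index

Put $F=K(y)$. Let $G$ be a monic Gröbner basis of the ideal of polynomials over $F$ that vanish at $x$. Choose a finite tuple $c$ in $k^*$ and a nonzero $s\in M[c,y]$ such that

- the polynomials $sg$, for $g\in G$, have coefficients in $M[c,y]$;
- the coordinates of $u$ and $z$ lie in $M[c,x,y]$.

Fix polynomial expressions over $M$ for all these elements. Fix also representing sequences $c^{(j)}$ in $k$ and $y^{(j)}$ in $M$.

The algebra $k[c]$ is finitely presented over $k$. By Łoś's theorem, we can thus choose $j$ such that $c\mapsto c^{(j)}$ defines a $k$-algebra homomorphism $k[c]\to k$, and the following hold at $(c^{(j)},x^{(j)},y^{(j)})$:

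- the expression for $s$ is nonzero;
- every $sg$ vanishes;
- the expressions for $u$ and $z$ give a family whose outputs are $y^{(j)}$.

By Chevalley's theorem, the homomorphism $k[c]\to k$ extends to $\pi\colon V\to k$, where $V$ is a valuation ring of $k^*$. The kernel of $\pi$ is the maximal ideal of $V$.

The ring $MV$ is isomorphic to $M\otimes_kV$. By Lemma A.1, $P_0=MV[y]$ is a polynomial ring over it. Define $\psi_0\colon P_0\to M$ to be the identity on $M$, to agree with $\pi$ on $V$, and to map $y$ to $y^{(j)}$.

**Lemma A.3.** Let $P\supseteq P_0$ be a subring of $M^*$. Assume that its fraction field is generated over $F$ by elements that are algebraically independent over $F(x)$. Then every homomorphism $\psi\colon P\to M$ extending $\psi_0$ extends to $P[x]$, with $x\mapsto x^{(j)}$.

*Proof.* By the assumption, $G$ is still a Gröbner basis of the ideal of $x$ over the fraction field of $P$. It is monic, with coefficients in $P[1/s]$. By the division algorithm, every polynomial over $P$ that vanishes at $x$ is a combination of $G$ with coefficients that are polynomials over $P[1/s]$.

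Since $\psi(s)\ne0$, the map $\psi$ extends to $P[1/s]$. The images of the elements of $G$ vanish at $x^{(j)}$, hence so does the image of any such polynomial. ∎

### A.4. Extending the homomorphism

Define subrings of $R$ by

$$R_i=P_i[x],\qquad P_{i+1}=MV\bigl[B(R_i^r),\ \Box(R_i^r)\bigr].$$

The coordinates of $u$ and $z$ lie in $R_0$. Hence $P_0\subseteq P_1$, and both sequences increase.

Each $P_i$ satisfies the assumption of Lemma A.3. For $i=0$ this is clear. For $P_{i+1}$, extend $u$ to a basis of the $k^*$-span of $R_i^r$ modulo $k^*M^r$, chosen in $R_i^r$. Extend $z$ to all of $R_i^r\setminus M^r$. The additional outputs generate the fraction field of $P_{i+1}$ over $F$, and Lemma A.2(2) applies to each finite set of them.

Suppose that $\psi_i\colon P_i\to M$ extends $\psi_0$, and let $\varphi_i\colon R_i\to M$ be its extension given by Lemma A.3. We construct $\psi_{i+1}$, agreeing with $\psi_0$ on $MV$, such that

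$$\psi_{i+1}(Bv)=B\varphi_i(v),\qquad \psi_{i+1}(\Box v)=\Box\varphi_i(v)\qquad(v\in R_i^r). \tag{4}$$

We first show that the $V$-module $R_i^r/VM^r$ is torsion-free. Suppose that $\lambda v=\sum_l\lambda_lm_l$, where $\lambda\ne0$, the scalars lie in $V$, and the $m_l\in M^r$ are $k$-linearly independent.

If $\lambda$ divides every $\lambda_l$, then $v\in VM^r$. Otherwise, divide the equation by a $\lambda_l$ of least valuation and apply $\varphi_i$. The left side becomes zero. The right side becomes a $k$-linear combination of the $m_l$ with one coefficient equal to $1$, which is impossible.

Now take finitely many elements of $R_i^r$. A finitely generated torsion-free module over a valuation ring is free. So these elements lie in $VM^r+\sum_lVw_l$, for some $w_l\in R_i^r$ that are linearly independent over $k^*$ modulo $k^*M^r$. Let $z'$ list those of the given elements that lie outside $M^r$.

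The family $(w;z')$ is new. By Lemma A.1, its outputs are algebraically independent over $MV$, so we may send them to the values prescribed by (4).

The first equation of (4) then holds for all the given elements, by linearity of $B$. The second holds by definition outside $M^r$, and on $M^r$ because $M$ is fixed. These homomorphisms agree on the subrings generated by the outputs that they prescribe in common. They therefore define $\psi_{i+1}$ on all of $P_{i+1}$.

By the choice of $j$, the map $\psi_1$ sends $y$ to $y^{(j)}$, so it extends $\psi_0$. By (4) and induction, each $\psi_{i+1}$ extends $\psi_i$.

The union of the $R_i$ contains $M$ and $x$ and is closed under $B$ and $\Box$. The union of the $\varphi_i$ fixes $M$, maps $x$ to $x^{(j)}$, and commutes with $B$ and $\Box$ by (4). This is the required homomorphism. ∎
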